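\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Sym}{\textup{Sym}}

\title[Cox rings of flag bundles, one column at a time]
{Cox rings of projectivized sums and flag bundles, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

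\begin{document}

\begin{abstract}
George and Manon proved that the projectivized sum of $\ell$ copies of a toric vector bundle is a Mori dream space exactly when all of its bundles of flags of dimension at most $\ell$ are. We give a short proof which treats the summands one at a time. Every step is an instance of a single statement about $\SL_n$, which we prove from the classical finiteness theorems. Schur functors, highest weight theory, and the Had\v{z}iev--Grosshans theorem are not needed. The proof holds in every characteristic, and for every vector bundle on a smooth projective variety whose Picard group is free of finite rank.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of any characteristic. Throughout, $X$ is a smooth projective variety with $\Pic(X)$ free of finite rank, and $\E$ is a vector bundle of rank $r\geq 1$ on $X$. The motivating case is a toric vector bundle on a smooth projective toric variety. We write $\P\E$ for the bundle of lines in the fibers of $\E^\vee$. For $I\subseteq[r-1]=\{1,\ldots,r-1\}$, the \emph{flag bundle} $\FL_I(\E)$ parametrizes flags in these fibers whose set of dimensions is $I$. Thus $\FL_\emptyset(\E)=X$, and $\FL(\E)=\FL_{[r-1]}(\E)$ is the full flag bundle.

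Each of these varieties $Y$ has a \emph{Cox ring} $\RR(Y)=\bigoplus_{\L\in\Pic(Y)}H^0(Y,\L)$, where $\L$ runs through the tensor products of powers of line bundles forming a basis of $\Pic(Y)$. Following Hu and Keel \cite{HK}, we call $Y$ a \emph{Mori dream space} if this $\K$-algebra is finitely generated. The problem of deciding this for projectivized toric vector bundles was raised by Hering, Musta\c{t}\u{a}, and Payne \cite{HMP}. The answer is positive in rank $2$, by Gonz\'alez \cite{Gon}, and for tangent bundles, by Hausen and S\"u\ss\ \cite{HS}. It is negative in general, by Gonz\'alez, Hering, Payne, and S\"u\ss\ \cite{GHPS}. George and Manon \cite{GM} took up the behavior of the property under direct sums.

\begin{question}\label{quest}
For which $\ell$ is $\P(\E^{\oplus\ell})$ a Mori dream space?
\end{question}

Their answer \cite[Theorem 1.3]{GM} is the toric case of the next theorem, which we prove in Section \ref{sec-cox}.

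\begin{theorem}\label{thm-main}
Let $\ell\geq1$ and $m=\min\{\ell,r-1\}$. The following are equivalent.
\begin{enumerate}
\item $\P(\E^{\oplus\ell})$ is a Mori dream space.
\item $\P(\E\otimes V)$ is a Mori dream space whenever $1\leq\dim(V)\leq\ell$.
\item $\FL_{[m]}(\E)$ is a Mori dream space.
\item $\FL_I(\E)$ is a Mori dream space whenever $\max(I)\leq\ell$, that is, for all $I\subseteq[m]$.
\end{enumerate}
Furthermore, $\FL(\E)$ is a Mori dream space exactly when $\P(\E\otimes V)$ is one for every nonzero finite dimensional $V$.
\end{theorem}

\subsection{One column at a time}

The proof in \cite{GM} splits $\RR(\P(\E\otimes V))$ into Schur components with the Cauchy identity, in a direct sum form which requires characteristic $0$. A relative Borel--Weil computation then matches the invariants of a maximal unipotent subgroup $U\subset\GL(V)$ with sections on a flag bundle. Finite generation is carried back and forth by the theorem of Had\v{z}iev and Grosshans \cite[Theorem 16.2]{Gro97}, which compares an algebra acted on by a reductive group $G$ with its $U$-invariants. That theorem rests in turn on the classical finiteness theorems and on the structure of $\K[G/U]$.

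We replace $U$ by the group $N_n\subset\SL_n$ of operations which add a combination of the first $n-1$ columns of a matrix to the last one. The gain is that the functions on $\SL_n/N_n$ form a polynomial ring. As a result, it takes only a few lines to show that passing to $N_n$-invariants neither creates nor destroys finite generation (Proposition \ref{prop-column}). We view $\RR(\P(\E^{\oplus\ell}))$ as a ring of functions of vectors $v_1,\ldots,v_\ell$, and apply this fact to $v_\ell,v_{\ell-1},\ldots,v_2$ in turn. The vectors after $v_r$ disappear, $v_r$ leaves behind one free variable, and the remaining vectors become a flag. No representation has to be decomposed, and the torus action on $\E$ plays no role.

\subsection{Relation to earlier work}

The description of $\RR(\FL_{[m]}(\E))$ by $U$-invariants, and the extra determinant variable at $\ell=r$, are due to George and Manon \cite[Section 4]{GM}. We prove both directly. Lemma \ref{lem-drop} is a bundle version of observations of Grosshans on matrices \cite[Lemma 2, Note 2]{Gro07}, and its first part uses his argument. Lemma \ref{lem-transfer} is a case of the transfer principle \cite[Theorem 9.1]{Gro97}, known for $n=2$ as Roberts' isomorphism.

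The statement of Proposition \ref{prop-column} can also be deduced from the literature: one direction from work on unipotent radicals of parabolic subgroups \cite{HM}, \cite{Gro83}, and the other from Grosshans' integrality theorem \cite[Theorem 5]{Gro92}. The closest argument to ours is van der Kallen's proof of that theorem \cite{vdK}, which also combines transfer, fixed vectors, and geometric reductivity. It passes through a symmetric algebra, the radical of an ideal, and a count of degrees. We avoid these steps by taking a fixed vector in a quotient module and reading off an integral equation, in the manner of Nagata \cite{Nag}. None of the results named in this subsection is assumed below.

\section{Invariants of operations on one column}\label{sec-column}

In this section we prove the algebraic statement behind Theorem \ref{thm-main}. Algebras are commutative, and groups act on them by $\K$-algebra automorphisms. All representations are \emph{rational}, meaning that they are unions of finite dimensional algebraic representations. We use five classical facts.

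\begin{enumerate}[label=(F\arabic*)]
\item\label{F-hilbert} (Hilbert, Nagata, Haboush \cite{Nag}, \cite{Hab}.) The invariants of $\SL_n$ in a finitely generated algebra form a finitely generated algebra.
\item\label{F-haboush} (Geometric reductivity \cite{Hab}.) Let $M$ be a finite dimensional representation of $\SL_n$, and let $\varepsilon\in M^\vee$ be a nonzero invariant. For some $q\geq1$ there is an invariant $H\in\Sym^q(M)$ which, as a function on $M^\vee$, satisfies $H(\varepsilon)=1$.
\item\label{F-noether} (Noether \cite[Corollary 13.13]{Eis}.) Let $D_0$ be a finitely generated subalgebra of a finitely generated field extension $L$ of $\K$. The integral closure of $D_0$ in $L$ is a finite $D_0$-module. (The cited result applies because the elements of $L$ algebraic over the fraction field of $D_0$ form a finite extension of it.)
\item\label{F-kolchin} (Kolchin \cite[17.5]{Hum}.) A unipotent group fixes a nonzero vector in each of its nonzero representations.
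\item\label{F-hartogs} On a smooth variety, sections of a vector bundle extend uniquely across closed sets of codimension at least $2$.
\end{enumerate}

\noindent
We apply \ref{F-hartogs} only to loci of linearly dependent $k$-tuples in spaces of dimension $n>k$. These have codimension $n-k+1\geq2$.

Fix $n\geq2$, let $G=\SL_n$, and let $e_1,\ldots,e_n$ be the standard basis of $\K^n$. The group $G$ acts on $W=(\K^n)^{n-1}$, and we let $N_n$ be the stabilizer of $e=(e_1,\ldots,e_{n-1})$. It consists of the matrices which differ from the identity only in the last column, above the diagonal. In particular, it is unipotent. For a representation $M$ of $G$, we regard $M[W]=M\otimes\K[W]$ as the space of polynomial maps $F:W\to M$, with the action $(gF)(w)=gF(g^{-1}w)$.

\begin{lemma}\label{lem-transfer}
Evaluation at $e$ is an isomorphism $M[W]^G\to M^{N_n}$.
\end{lemma}

\begin{proof}
The orbit $Ge$ is the dense open set of independent tuples. An invariant $F$ satisfies $F(ge)=gF(e)$, so $F(e)$ is fixed by $N_n$ and determines $F$. Conversely, for $a\in M^{N_n}$ the rule $F(ge)=ga$ defines an equivariant map from $Ge$ to a finite dimensional subrepresentation of $M$. This map is regular: the open sets $\det(w,e_i)\neq0$ cover $Ge$, and on the $i$-th one we have $w=ge$ for the matrix $g=(w,\,e_i/\det(w,e_i))$. By \ref{F-hartogs}, $F$ extends to $W$, and the extension is equivariant by density.
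\end{proof}

\begin{proposition}\label{prop-column}
Let $\SL_n$ act on an algebra $A$ which is contained in a finitely generated field extension of $\K$. Then $A$ is finitely generated if and only if $A^{N_n}$ is.
\end{proposition}

\begin{proof}
If $A$ is finitely generated, then so is the algebra $A^{N_n}\cong A[W]^G$, by \ref{F-hilbert}.

Conversely, suppose $A^{N_n}$ is finitely generated. The $G$-translates of a finite generating set span a finite dimensional space, so they generate a finitely generated $G$-stable algebra $D_0\subseteq A$. Let $D$ be the integral closure of $D_0$ in $A$. It is $G$-stable, it contains $A^{N_n}$, and it is finitely generated by \ref{F-noether}. We show that $D=A$.

If not, $N_n$ fixes a nonzero vector in the representation $A/D$, by \ref{F-kolchin}. Lemma \ref{lem-transfer} gives an invariant $\bar F\in(A/D)[W]$ with $\bar F(e)\neq0$. Lift $\bar F$ to $F\in A[W]$. Then $a=F(e)$ is not in $D$, and $gF-F\in D[W]$ for all $g\in G$. The span of the translates of $F$ is therefore a finite dimensional space
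\[
M=\K F\oplus M',\qquad M'=M\cap D[W],
\]
and the linear form $\varepsilon$ with $\varepsilon(F)=1$ and $\varepsilon(M')=0$ is invariant. By \ref{F-haboush}, $\Sym^q(M)$ contains an invariant of the form
\[
F^q+s_1F^{q-1}+\cdots+s_q,\qquad s_i\in\Sym^i(M'),
\]
for some $q\geq1$. Multiply this out in the algebra $A[W]$, where each $s_i$ becomes an element of $D[W]$, and evaluate at $e$. By Lemma \ref{lem-transfer},
\[
a^q+s_1(e)a^{q-1}+\cdots+s_q(e)\ \in\ A^{N_n}\subseteq D.
\]
All $s_i(e)$ lie in $D$, so $a$ is integral over $D$. Hence $a\in D$, a contradiction.
\end{proof}

\begin{remark}\label{rem-zero}
In characteristic $0$, neither \ref{F-haboush} nor \ref{F-noether} is needed. A $G$-stable complement to $D_0$ in $A$ has no nonzero $N_n$-fixed vector, so it vanishes. Thus the translates of any generating set of $A^{N_n}$ generate $A$.
\end{remark}

\section{Cox rings of flag bundles and proof of the main result}\label{sec-cox}

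In this section we identify the rings produced by repeated use of Proposition \ref{prop-column}, and deduce Theorem \ref{thm-main}. If $r=1$, the only flag bundle is $X$, and $\P(\E\otimes V)\cong X\times\P^{\dim(V)-1}$ has Cox ring $\RR(X)$ or a polynomial ring over it. The theorem is then clear, so we assume $r\geq2$.

\subsection{Sections as functions of vectors}

Let $p:Z_\ell\to X$ be the total space of $(\E^\vee)^{\oplus\ell}$. Its points are the tuples $v=(v_1,\ldots,v_\ell)$ of vectors in a common fiber of $\E^\vee$. Let $Z_\ell^\circ$ be the open set of independent tuples. The Picard group of $\P(\E^{\oplus\ell})$ is $\Pic(X)\oplus\Z\,\O(1)$, and the direct image of $\O(d)$ is $\Sym^d(\E^{\oplus\ell})$ for $d\geq0$ and zero for $d<0$. Hence
\[
A_\ell:=\RR(\P(\E^{\oplus\ell}))
=\bigoplus_{\L,\ d\geq0}H^0\big(X,\L\otimes\Sym^d(\E^{\oplus\ell})\big)
=\bigoplus_{\L}H^0(Z_\ell,p^*\L),
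\]
where $\L$ runs through $\Pic(X)$.

Treating the $v_i$ as the columns of a matrix, we let $\GL_\ell$ act on $A_\ell$ by $(gf)(v)=f(vg)$. This action is rational, as it is algebraic on each finite dimensional summand indexed by $(\L,d)$. Trivializing a basis of $\Pic(X)$ at the generic point embeds $A_\ell$ in a Laurent polynomial ring over the function field of $Z_\ell$. So $A_\ell$ and all of its subalgebras lie in a finitely generated field, as Proposition \ref{prop-column} requires.

For $2\leq j\leq\ell$ we place $N_j\subset\SL_j$ in the upper left corner of $\GL_\ell$. Then $N_j$ adds combinations of $v_1,\ldots,v_{j-1}$ to $v_j$ and fixes the other vectors. We identify $A_{\ell-1}$ with the subalgebra of $A_\ell$ of elements independent of $v_\ell$. Finally, we let $\Delta\in A_r$ be the section $v\mapsto v_1\wedge\cdots\wedge v_r$ of $p^*\det\E^\vee$.

\begin{lemma}\label{lem-drop}
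For $\ell>r$ we have $A_\ell^{N_\ell}=A_{\ell-1}$. For $\ell=r$ we have $A_r^{N_r}=A_{r-1}[\Delta]$, a polynomial ring in one variable over $A_{r-1}$.
\end{lemma}

\begin{proof}
In both cases the right side consists of invariants. Let $f$ be an invariant section of $p^*\L$. If $\ell>r$, then $v_1,\ldots,v_{\ell-1}$ span the fiber for general $v$, so an element of $N_\ell$ replaces $v_\ell$ by $0$. Thus $f(v)=f(v_1,\ldots,v_{\ell-1},0)$ on a dense set, and $f\in A_{\ell-1}$.

Let $\ell=r$. Scaling $v_r$ normalizes $N_r$, so we may take $f$ homogeneous of some degree $d$ in $v_r$. For $u\in Z^\circ_{r-1}$, the polynomial $f(u,\cdot)$ factors through the quotient of the fiber by the span of $u$. This quotient is a line with coordinate $\Delta(u,\cdot)$. Therefore
\[
f(u,v_r)=h(u)\,\Delta(u,v_r)^d
\]
for a unique $h(u)$ in the fiber of $\L\otimes(\det\E)^{d}$. Near any $u$ we can substitute for $v_r$ a local section of $\E^\vee$ which makes $\Delta$ nonzero, so $h$ is regular on $Z_{r-1}^\circ$. By \ref{F-hartogs}, $h\in A_{r-1}$. The sum $\sum_d A_{r-1}\Delta^d$ is direct because its terms have different degrees in $v_r$.
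\end{proof}

\subsection{From vectors to flags}

Let $1\leq m<r$, and let $B\subseteq\GL_m$ be the group of upper triangular matrices. Its subgroup $U$ of matrices with unit diagonal is generated by $N_2,\ldots,N_m$.

\begin{lemma}\label{lem-flag}
There is an isomorphism of algebras $A_m^U\cong\RR(\FL_{[m]}(\E))$.
\end{lemma}

\begin{proof}
Let $0=\V_0\subset\V_1\subset\cdots\subset\V_m$ be the tautological flag on $\FL_{[m]}(\E)$. The map $\pi:\FL_{[m]}(\E)\to X$ is a tower of projective bundles with positive dimensional fibers $\P^{r-1},\ldots,\P^{r-m}$ and tautological line bundles $\V_i/\V_{i-1}$. So each class in its Picard group is uniquely of the form
\[
\pi^*\L\otimes\J_\lambda,\qquad
\J_\lambda=\bigotimes_{i=1}^m(\V_i/\V_{i-1})^{-\lambda_i},\qquad
\L\in\Pic(X),\ \lambda\in\Z^m.
\]
Sending $v$ to the flag of spans $\langle v_1,\ldots,v_i\rangle$ makes $Z_m^\circ$ a Zariski locally trivial principal $B$-bundle over $\FL_{[m]}(\E)$. The class of $v_i$ trivializes the pullback of $\V_i/\V_{i-1}$, and replacing $v$ by $vb$ multiplies this class by $b_{ii}$. Pullback therefore identifies the sections of $\pi^*\L\otimes\J_\lambda$ with the sections $f$ of $p^*\L$ on $Z_m^\circ$ such that
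\[
f(vb)=b_{11}^{\lambda_1}\cdots b_{mm}^{\lambda_m}f(v)\qquad\text{for all } b\in B.
\]
By \ref{F-hartogs} these extend to $Z_m$, so they form the $\lambda$-eigenspace of the diagonal torus in $H^0(Z_m,p^*\L)^U$. The identifications respect products, and summing over $\L$ and $\lambda$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}
Write $A\sim A'$ if the algebras $A$ and $A'$ are either both finitely generated or both not.

$(1)\Leftrightarrow(3)$. For $j\geq r$, Proposition \ref{prop-column} and Lemma \ref{lem-drop} give $A_j\sim A_j^{N_j}\sim A_{j-1}$. Hence $A_\ell\sim A_m$. For $1\leq j\leq m$, let $C_j\subseteq A_m$ be the subalgebra fixed by $N_{j+1},\ldots,N_m$. The group $\SL_j$ normalizes each of these subgroups, so it acts on $C_j$, and $C_j^{N_j}=C_{j-1}$ for $j\geq2$. Proposition \ref{prop-column} and Lemma \ref{lem-flag} now give
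\[
A_\ell\sim A_m=C_m\sim C_{m-1}\sim\cdots\sim C_1=A_m^U\cong\RR(\FL_{[m]}(\E)).
\]

$(3)\Leftrightarrow(4)$. Condition (4) contains (3). Assume (3), and let $I\subseteq[m]$. The projection $\phi:\FL_{[m]}(\E)\to\FL_I(\E)$ is locally trivial with fiber a product of flag varieties, so $\phi_*\O=\O$. By the projection formula, $\phi^*$ is injective on Picard groups and preserves spaces of sections. Thus $\RR(\FL_I(\E))$ is the part of $\RR(\FL_{[m]}(\E))$ with degrees in the subgroup $\phi^*\Pic(\FL_I(\E))$. Choose finitely many homogeneous generators of the larger ring. The monomials in them with degree in this subgroup span the smaller ring, and their exponents form a finitely generated monoid by Gordan's lemma. This proves (4).

$(1)\Leftrightarrow(2)$. Condition (4) persists when $\ell$ is decreased, hence so does the equivalent condition (1).

Finally, if $\FL(\E)$ is a Mori dream space, then (3) holds for every $\ell\geq r-1$, and so does (2). For the converse, apply $(1)\Rightarrow(3)$ with $\ell=r-1$.
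\end{proof}

\begin{remark}
In characteristic $0$ the same steps give the stability result \cite[Theorem 1.8]{GM}. Suppose $A_r$ is generated in $\Sym$-degrees at most $d$. For $\ell>r$, Remark \ref{rem-zero} and Lemma \ref{lem-drop} show that $A_\ell$ is generated by the $\SL_\ell$-translates of generators of $A_{\ell-1}$. For $\ell<r$, setting the last vectors to zero makes $A_\ell$ a graded quotient of $A_r$. So every $A_\ell$ is generated in $\Sym$-degrees at most $d$.
\end{remark}

\section{Examples}

In this section we look at two extreme cases of the argument.

\subsection{Flag varieties}

If $X$ is a point, every $A_\ell$ is a polynomial ring, and Theorem \ref{thm-main} says that the flag varieties of $\K^r$ are Mori dream spaces. Equivalently, the functions on the quotient of $\SL_r$ by a maximal unipotent subgroup form a finitely generated algebra. This classical fact is an input to the usual proof of the Had\v{z}iev--Grosshans theorem, whereas here it is a consequence.

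\subsection{Rank 2}

If $r=2$, then $\FL(\E)=\P\E$ and Lemma \ref{lem-flag} is not needed. Proposition \ref{prop-column} is applied only to the identities $A_2^{N_2}=\RR(\P\E)[\Delta]$ and $A_\ell^{N_\ell}=A_{\ell-1}$ for $\ell\geq3$. Over any base $X$ as above, either all of the spaces $\P(\E\otimes V)$ are Mori dream spaces or none is. For toric bundles the first alternative holds by \cite{Gon}, as noted in \cite[Section 5.1]{GM}.

\end{document}
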